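\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ls}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sol}{\mathcal S}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\naH}{\nabla_{\mathcal H}}
\DeclareMathOperator{\divv}{div}

\begin{document}
\title[Weighted sub-Laplacians: undecidability]{Weighted sub-Laplacians on Stratified Groups: Undecidability of Discreteness and of the Spectral Gap}
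\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\section*{Abstract}
Let $G$ be a stratified group of step two, for instance a M\'etivier group, whose second layer has dimension larger than an absolute constant. Consider the sub-Laplacian with weight $e^{-P}$, where $P$ is a polynomial of at least quadratic growth. We prove that no algorithm decides whether this operator has a spectral gap, or whether its spectrum is purely discrete. When the spectrum is discrete, the eigenvalue counting function may outgrow every computable function. On a group of step three we obtain the same conclusions on discreteness and on the counting function for the weights $e^{-N^\alpha}$, where $\alpha$ is fixed and $N$ is a homogeneous norm with a polynomial power.
\end{small}

\section{Introduction and preliminary results}

Consider a stratified group $G$, with Haar measure $dy$ and horizontal gradient $\naH$. A continuous function $V$ on $G$ determines the measure $d\mu=e^{-V}dy$ and the weighted sub-Laplacian $\Ls_V$. This is the self-adjoint operator on $L^2(\mu)$ associated with the closure of
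\[
\E_V(f)=\int_G|\naH f|^2\,d\mu,\qquad f\in C_c^\infty .
\]
The natural substitutes for the exponent of the Gaussian are the polynomials and the powers $N^\alpha$ of a homogeneous norm. For both families one would like to know exactly when $\Ls_V$ has a spectral gap, that is, when $\mu$ satisfies a Poincar\'e inequality, and when $\Ls_V$ has purely discrete spectrum.

Hebisch and Zegarli\'nski \cite{HZ} and Inglis \cite{Inglis} found that the coercive and spectral properties of $e^{-N^\alpha}$ depend on the choice of $N$. For the Kaplan norm on a M\'etivier group, Bruno and Calzi \cite{BC1} confirmed a conjecture of Inglis: discreteness is equivalent to $\alpha>2$. Sufficient conditions for other groups and norms were later obtained in \cite{BDZ,CFZ,Qiu}. For polynomial exponents on $\R^n$, Helffer and Nier \cite{HN} gave algebraic sufficient conditions. For Schr\"odinger operators on Lie groups with a polynomial potential bounded from below, Bruno and Calzi \cite{BC2} found a complete algebraic characterization of discreteness.

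Our purpose is to show that no effective characterization exists for weighted sub-Laplacians, in either family. On every group of step two with a sufficiently large second layer we construct polynomials $P_e$, $e\in\N$, of bounded degree and at least quadratic growth, such that the bottom of the essential spectrum of $\Ls_{P_e}$ is comparable to the lower limit of the $e$-th computable sequence of positive rationals (Theorem~\ref{thm:poly}). Consequently, the existence of a gap and the discreteness of the spectrum are undecidable, and indeed strictly harder than the halting problem. Moreover, the counting function of a discrete spectrum need not admit any computable bound, let alone a Weyl law (Corollary~\ref{cor:poly}). We then transfer the results on discreteness to the weights $e^{-N^\alpha}$ on a group of step three, with $\alpha$ fixed and with norms which, like Kaplan's, are roots of polynomials (Theorem~\ref{thm:norm}). Thus the problem solved in \cite{BC1} has no effective solution in general once one gives up homogeneity or passes to step three. Our method says nothing about groups with a small second layer, such as the Heisenberg groups.

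The spectral gap is known to be undecidable for quantum spin systems in the thermodynamic limit \cite{CPW}. Limits on the computation of spectra for broad classes of operators are studied in \cite{CH}, and Kieu \cite{Kieu} encoded Diophantine equations in operators of high order. In our setting the order is two, the principal part is fixed, and only finitely many integer coefficients of the weight may vary. We borrow three ideas: averaging over fast variables, as in the Born--Oppenheimer approximation; the integration by parts behind the $U$-bounds of \cite{HZ}; and the detection of integers by trigonometric functions, as in Richardson \cite{Richardson}. The logical input is Matiyasevich's theorem on single-fold exponential Diophantine representations \cite{Mat}.

After some preliminaries, in Section~\ref{sec:red} we reduce a class of weighted sub-Laplacians to strongly anisotropic elliptic operators on the second layer. In Section~\ref{sec:poly} we make such an operator test a Diophantine system. Section~\ref{sec:norm} turns the resulting polynomials into homogeneous norms.

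\subsection{Preliminaries}
The layers of the Lie algebra are denoted by $\g_j$, their dimensions by $n_j$, the dilations by $\delta_r$ (also for $r<0$), and the Carnot--Carath\'eodory balls by $B(y,r)$. As in \cite{BLU}, a \emph{homogeneous norm} is a continuous function $N$, positive outside the identity, such that $N\circ\delta_r=rN$ for $r>0$; symmetry is not required. The inner product of $\g_1$ affects $\E_V$ only by a bounded factor, so we may choose it freely. The operators we construct are essentially self-adjoint on $C_c^\infty$ by \cite[Section 2]{BC1}.

Test functions are real, smooth and compactly supported. We write $\|f\|$ for the norm of $L^2(\mu)$ and $\mathcal N_V(\lambda)$ for the rank of the spectral projection of $\Ls_V$ on $[0,\lambda]$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constants. On any Euclidean space, $\chi$ is a fixed smooth function with values in $[0,1]$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$.

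If $Y$ is a $C^1$ vector field and $V$ is smooth near the support of $f$, integration by parts gives
\begin{equation}\label{ibp}
\int (YV-\divv Y)f^2\,d\mu=2\int f\,Yf\,d\mu .
\end{equation}
We shall also use Persson's formula \cite{Persson}
\begin{equation}\label{persson}
\Sigma(V)\coloneqq\inf\sigma_{\rm ess}(\Ls_V)=\sup_{K\text{ compact}}\ \inf_{0\ne f\in C_c^\infty(G\setminus K)}\frac{\E_V(f)}{\|f\|^2}.
\end{equation}
The usual proof applies. The inequality $\le$ follows from the min-max principle, applied to functions with disjoint supports. For the converse, a weakly null sequence of bounded energy tends to $0$ in $L^2_{\rm loc}$ by the Rellich theorem (cf.~\cite[Section 3]{BC2}), so it can be cut off near $K$ without increasing its limiting energy.

The spectrum is purely discrete if and only if $\Sigma(V)=\infty$. If $\mu$ is finite, the kernel of $\Ls_V$ consists of the constants, and there is a spectral gap if and only if $\Sigma(V)>0$.

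\section{Reduction to the second layer}\label{sec:red}

In this section and the next, $G$ has step two. We identify it with $\g_1\times\g_2$, with product $(x,t)(x',t')=(x+x',t+t'+\frac12[x,x'])$. The left-invariant field associated with $\xi\in\g_1$ is $X_\xi=\partial_\xi+\frac12\partial_{[x,\xi]}$, and $[X_\xi,X_{\xi'}]=\partial_{[\xi,\xi']}$. The symbol $\nabla$ denotes the Euclidean gradient in $t$.

\begin{lemma}\label{lem:rank}
If $n_2\ge d^2$, there are $\xi_0,\dots,\xi_d\in\g_1$ such that $[\xi_0,\xi_1],\dots,[\xi_0,\xi_d]$ are linearly independent.
\end{lemma}

\begin{proof}
Choose $\xi_0$ so that the rank $j$ of $\mathrm{ad}\,\xi_0\colon\g_1\to\g_2$ is maximal. Let $\mathfrak k$ be its kernel and let $\xi_1,\dots,\xi_j$ span a complement of $\mathfrak k$. If $\xi,\xi'\in\mathfrak k$ and $[\xi,\xi']\notin[\xi_0,\g_1]$, then $\mathrm{ad}(\xi_0+s\xi)$ has rank larger than $j$ for small $s\neq0$. Hence $[\mathfrak k,\mathfrak k]\subseteq[\xi_0,\g_1]$, and $\g_2=\sum_{i=0}^j[\xi_i,\g_1]$. Therefore $n_2\le j(j+1)$, which forces $j\ge d$.
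\end{proof}

We fix such vectors. We complete $\xi_0,\dots,\xi_d$ to a basis of $\g_1$ and $[\xi_0,\xi_1],\dots,[\xi_0,\xi_d]$ to a basis of $\g_2$, and declare both bases orthonormal. A vector $b\in\R^d$ is regarded as $\sum_{j\ge1}b_j\xi_j\in\g_1$ or as $\sum_{j\ge1}b_j[\xi_0,\xi_j]\in\g_2$, according to the context.

\begin{definition}\label{def:ad}
Let $U$, $\Lambda>0$ and $\Theta\ge1$ be smooth functions on $\g_2$, and let $\hat b\colon\g_2\to\R^d$ be smooth with $|\hat b|=1$. Let $\pi(t)$ be the orthogonal projection of $\g_1$ onto the plane spanned by $\xi_0$ and $\hat b(t)$, and put
\[
A=\Lambda\big(\pi+\Theta(I-\pi)\big),\qquad P(x,t)=U(t)+\langle A(t)x,x\rangle .
\]
We call $P$ \emph{adiabatic} if $\Lambda\to\infty$ at infinity and
\begin{equation}\label{adiabatic}
\Theta\big(1+|\nabla U|+\Lambda^{-1}\|\nabla A\|+|\nabla\hat b|\big)\lesssim\Lambda^{3/4}.
\end{equation}
\end{definition}

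Put $\beta=(n_1-2)/2$. With an adiabatic $P$ we associate the following measure and form on $\g_2$:
\[
d\nu=\frac{e^{-U}\,dt}{\sqrt{\det A}}=\frac{e^{-U}\,dt}{\Lambda^{n_1/2}\Theta^{\beta}},\qquad
\Gamma(g)=\frac{|\hat b\cdot\nabla g|^2}{\Lambda}+\frac{|\nabla g|^2}{\Lambda\Theta},\qquad
\F(g)=\int\Gamma(g)\,d\nu .
\]
The norm of $L^2(\nu)$ is written $\|\cdot\|_\nu$. The next theorem says that $\E_P$ and $\F$ have the same behaviour at infinity.

\begin{theorem}\label{thm:red}
Let $P$ be adiabatic. There is $C>0$ with the following properties.
\begin{itemize}
\item[(i)] Let $\lambda>0$. If $\F(g)\ge\lambda\|g\|_\nu^2$ for all test functions supported outside some compact subset of $\g_2$, then $\E_P(f)\ge C^{-1}\lambda\|f\|^2$ for all test functions supported outside some compact subset of $G$.
\item[(ii)] If the test function $g$ is supported sufficiently far from the origin, then
\[
f(x,t)=\chi\big(\Lambda(t)^{7/16}x\big)\,g\big(t+\tfrac12[x,\pi(t)x]\big)
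\]
satisfies $\|f\|^2\ge C^{-1}\|g\|^2_\nu$ and $\E_P(f)\le C\big(\F(g)+\|\Lambda^{-1/2}g\|_\nu^2\big)$.
\end{itemize}
\end{theorem}

The proof rests on two observations. First, the data vary slowly. Since $\Lambda=\langle A\xi_0,\xi_0\rangle$, condition \eqref{adiabatic} shows that $\Lambda^{-3/4}$ is Lipschitz. Hence, if $|t-t_0|\lesssim\Lambda(t_0)^{-7/8}$ and $t_0\to\infty$, then $\Lambda(t)/\Lambda(t_0)\to1$. A second application of \eqref{adiabatic} gives
\begin{equation}\label{slow}
U(t)-U(t_0)=o(1),\qquad \|A(t)-A(t_0)\|=o(\Lambda),\qquad \hat b(t)-\hat b(t_0)=o(\Theta^{-1}).
\end{equation}
In particular $A(t)=(1+o(1))A(t_0)$ as quadratic forms. Second, a Poincar\'e inequality holds on the cells
\[
C_r(t_0)=\{(x,t):\langle A(t_0)x,x\rangle<r,\ \Lambda(t_0)|t-t_0|<r\}.
\]

\begin{lemma}\label{lem:poinc}
For every $r>0$ there is $r'>r$ such that, uniformly in $t_0$ and $f$,
\[
\frac1{|C_r(t_0)|}\iint_{C_r(t_0)^2}|f(y)-f(y')|^2\,dy\,dy'\lesssim\frac{\Theta(t_0)}{\Lambda(t_0)}\int_{C_{r'}(t_0)}|\naH f|^2\,dy .
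\]
\end{lemma}

\begin{proof}
All the data are evaluated at $t_0$. If $h=(\xi,\eta)\in C_r^{-1}C_r$, then $\langle A\xi,\xi\rangle\lesssim1$ and $|\eta|\lesssim\Lambda^{-1}$. Thus $|C_r^{-1}C_r|\lesssim|C_r|$. Write $\eta=\sum\eta_{ij}[\xi_i,\xi_j]$ with $|\eta_{ij}|\lesssim\Lambda^{-1}$. Join the identity to $h$ by the following horizontal path $\gamma_h$. Go straight to $(\xi,0)$; then, for each $i,j$, run $\lceil\Theta\rceil$ times around a suitably oriented square of area $|\eta_{ij}|/\lceil\Theta\rceil$ with sides parallel to $\xi_i$ and $\xi_j$.

The sides have length $\lesssim(\Lambda\Theta)^{-1/2}$. Hence $\gamma_h$ has length $\lesssim(\Theta/\Lambda)^{1/2}$, and $y\gamma_h\subseteq C_{r'}$ for all $y\in C_r$ if $r'$ is large enough. By the Cauchy--Schwarz inequality and the right invariance of $dy$,
\[
\int_{C_r}|f(yh)-f(y)|^2dy\lesssim\frac\Theta\Lambda\int_{C_{r'}}|\naH f|^2dy .
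\]
It remains to integrate in $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
(i) The field $x\cdot\nabla_x=\sum x_jX_{\xi_j}$ is horizontal, and $\Lambda|x|^2\le\langle Ax,x\rangle$. Therefore \eqref{ibp} yields
\begin{equation}\label{radial}
\int(\langle Ax,x\rangle-n_1)f^2\,d\mu\le\int\Lambda^{-1}|\naH f|^2\,d\mu .
\end{equation}
In particular $\int|x|^2f^2d\mu\lesssim\E_P(f)+\|f\|^2$. Suppose that $f$ vanishes on $\{|x|\le T,\ |t|\le T\}$, and let $\chi_T=\chi(t/T)$. On the support of $f$, both $\chi_T$ and $|\naH\chi_T|$ are $\lesssim|x|/T$, so
\[
\|f\chi_T\|^2+\|f\naH\chi_T\|^2\lesssim T^{-2}(\E_P(f)+\|f\|^2).
\]
Replacing $f$ by $(1-\chi_T)f$, we see that it suffices to treat functions supported where $|t|$ is large.

Take $r=4n_1$, and let $M(t_0)$ be the mean of $|\naH f|^2$ on $C_{r'}(t_0)$ with respect to $dy$. Define $g(t_0)=\int f\psi_{t_0}\,dy$, where
\[
\psi_{t_0}(x,t)=\sqrt{\det A(t_0)}\;\Lambda(t_0)^{n_2}\,\psi\big(\langle A(t_0)x,x\rangle+\Lambda(t_0)^2|t-t_0|^2\big)
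\]
and $0\le\psi\in C_c^\infty(-1,1)$ is normalized so that $\int\psi_{t_0}dy=1$. Then $g$ is a test function supported far from the origin. By Lemma~\ref{lem:poinc},
\begin{equation}\label{osc}
\frac1{|C_r(t_0)|}\int_{C_r(t_0)}|f-g(t_0)|^2\,dy\lesssim\frac\Theta\Lambda M(t_0).
\end{equation}

The function $(\nabla_{t_0}+\nabla_t)\psi_{t_0}$ has integral zero and is $O(\Lambda^{-1}\|\nabla A\|/|C_r|)$. By \eqref{osc} and \eqref{adiabatic}, it follows that
\[
\Big|\nabla g(t_0)-\int\psi_{t_0}\nabla f\,dy\Big|^2\lesssim\Lambda M(t_0).
\]
Moreover $|X_\xi\psi_{t_0}|\lesssim|A^{1/2}\xi|/|C_r|$. For unit vectors $\xi,\xi'$ we thus have
\[
\Big|\int\psi_{t_0}\partial_{[\xi,\xi']}f\,dy\Big|
=\Big|\int(X_\xi f\,X_{\xi'}\psi_{t_0}-X_{\xi'}f\,X_\xi\psi_{t_0})\,dy\Big|
\lesssim(|A^{1/2}\xi|+|A^{1/2}\xi'|)\sqrt{M(t_0)} .
\]
The factor in parentheses is $2\Lambda^{1/2}$ for the pair $\xi_0,\hat b(t_0)$, and at most $2(\Lambda\Theta)^{1/2}$ in general. Hence $\Gamma(g)\lesssim M$.

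By \eqref{slow}, $e^{-P}\asymp e^{-U(t_0)}$ on $C_{r'}(t_0)$. A point $(x,t)$ lies in $C_{r'}(t_0)$ for a set of $t_0$ of measure $\lesssim\Lambda(t)^{-n_2}$. If $\langle A(t)x,x\rangle<2n_1$, it lies in $C_r(t_0)$ for a set of $t_0$ of measure $\gtrsim\Lambda(t)^{-n_2}$. Fubini's theorem, \eqref{osc} and the relation $\Theta/\Lambda\to0$ now give
\[
\F(g)\lesssim\int M\,d\nu\lesssim\E_P(f),\qquad
\int_{\langle Ax,x\rangle<2n_1}f^2\,d\mu\lesssim\|g\|_\nu^2+o(1)\E_P(f),
\]
as the support of $f$ recedes to infinity. By \eqref{radial}, $\|f\|^2$ is at most twice the last integral plus $o(1)\E_P(f)$. Thus $\|f\|^2\lesssim(\lambda^{-1}+o(1))\E_P(f)$, which proves (i).

(ii) Write $\tau=t+\frac12[x,\pi x]$ and $x^\perp=x-\pi x$. We work in the region where $|x|^2\le\Lambda(t)^{-7/8}$ and $|t|$ is large. There \eqref{slow} holds with $t_0=\tau$, and $|x|^2\|\nabla\pi\|=o(\Theta^{-1})$. Consequently $\partial\tau/\partial t=I+o(1)$, also on any segment that joins two points of the region with the same $x$ and $\tau$. So $(x,t)\mapsto(x,\tau)$ is injective, with Jacobian $1+o(1)$. By the contraction principle, its image contains all $(x,\tau)$ with $|\tau|$ large and $\langle A(\tau)x,x\rangle\le1$, and at the corresponding points the cutoff equals $1$. This gives $\|f\|^2\gtrsim\|g\|_\nu^2$.

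For a unit vector $\xi$,
\[
X_\xi\tau=\tfrac12[\pi x,\pi\xi]+\tfrac12[x^\perp,\xi+\pi\xi]+O(|x|^3\|\nabla\pi\|),
\]
and the first term is a multiple of $\hat b(t)$. Therefore
\[
|\naH(g\circ\tau)|^2\lesssim|x|^2|\hat b\cdot\nabla g|^2(\tau)+\big(|x^\perp|^2+\Theta^{-2}|x|^2\big)|\nabla g(\tau)|^2\lesssim\langle Ax,x\rangle\,\Gamma(g)(\tau).
\]
The horizontal gradient of the cutoff is $O(\Lambda^{1/2})$, and is supported where $\langle Ax,x\rangle\gtrsim\Lambda^{1/8}$. Since $e^{-P(x,t)}\lesssim e^{-U(\tau)-\langle A(\tau)x,x\rangle/2}$, a Gaussian integration in $x$ at fixed $\tau$ gives the bound for $\E_P(f)$.
\end{proof}

\section{Polynomial weights on groups of step two}\label{sec:poly}

Let $(\varphi_e)_{e\in\N}$ be a standard enumeration of the partial computable functions from $\N=\{0,1,\dots\}$ to the positive rationals. Denote by $\mathcal M_e(\lambda)$ the number of $i$ such that $\varphi_e(i)$ is defined and at most $\lambda$, and put
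\[
\liminf\varphi_e=\sup\{\lambda\ge0:\mathcal M_e(\lambda)<\infty\}.
\]
This is $\infty$ if the domain of $\varphi_e$ is finite. The section is devoted to the following result.

\begin{theorem}\label{thm:poly}
There is an integer $n_*$ with the following property. Let $G$ be a stratified group of step two with $n_2\ge n_*$. In suitable exponential coordinates there is $P\in\Z[e,x,t]$, computable from $n_1$ and $n_2$, such that for every $e\in\N$ the polynomial $P_e=P(e,\cdot)$ satisfies $P_e\ge\max(0,|x|^2+|t|^2-1)$ and, for some $C_e>0$,
\begin{gather}
C_e^{-1}\liminf\varphi_e\le\Sigma(P_e)\le C_e\liminf\varphi_e,\label{main1}\\
\mathcal N_{P_e}(C_e\lambda)\ge\mathcal M_e(\lambda)-C_e\qquad(\lambda>0).\label{main2}
\end{gather}
In particular, $\Ls_{P_e}$ has a spectral gap if and only if $\liminf\varphi_e>0$, and purely discrete spectrum if and only if $\liminf\varphi_e=\infty$.
\end{theorem}

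We begin with the arithmetic. Matiyasevich's theorem (\cite{Mat}, see also \cite{JM}) states that for every recursively enumerable set $\mathcal R\subseteq\N^j$ there is a polynomial $B$ with integer coefficients such that
\[
B(\mathbf a,m_1,\dots,m_l,2^{m_1},\dots,2^{m_l})=0
\]
has exactly one solution in $\N^l$ if $\mathbf a\in\mathcal R$, and none otherwise.

\begin{lemma}\label{lem:code}
There are integers $k>2l$ and $E\in\Z[e,m_1,\dots,m_k]$ such that, for every $e$, the set
\[
\Sol_e=\{\m\in\N^k:\ E(e,\m)=0,\ \ 1+m_{l+j}=2^{m_j}\text{ for }1\le j\le l\}
\]
is in bijection with the domain of $\varphi_e$. If $\m$ corresponds to $i$, then
\[
\varphi_e(i)\le\ell(\m)\coloneqq\frac{1+m_1+\dots+m_k}{(1+m_k)^2}\le3\varphi_e(i).
\]
\end{lemma}

\begin{proof}
Apply the theorem to the set of $(e,i,i',i'')$ such that $\varphi_e(i)=i'/i''$ in lowest terms. Replace $2^{m_j}$ by $1+m_{l+j}$, and regard $i,i',i''$ as three further unknowns. Let $T$ be $1$ plus the sum of all these unknowns. Add two last unknowns, with the equations $m_{k-1}=i'i''T^2$ and $1+m_k=i''T$. The numerator of $\ell(\m)$ then lies between $i'i''T^2$ and $3i'i''T^2$. A sum of squares combines the polynomial equations into one.
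\end{proof}

We now define $P$. Put $d=2(k+l)+3$ and $n_*=d^2$, and use the coordinates of Section~\ref{sec:red}. Write $t=(v,a)$ with $v\in\R^d$ and $a=(a_0,a_1,\dots)\in\R^{n_2-d}$; note that $n_2-d>k$. Set
\[
p=\deg E+3,\qquad c=12p+6l+22,\qquad h=n_1c .
\]
For an integer $L$ to be fixed below, let
\[
R=1+|a|^2,\qquad u=R^Lv=(\sigma,\zeta)\in\R\times\C^{k+l+1},\qquad S=R^2+|u|^2 .
\]
With $\varpi=6+a_0^2$, define the phases
\begin{gather*}
\phi_0=\varpi\sigma,\qquad \phi_j=\varpi a_j^2\sigma\quad(1\le j\le k),\\
\phi_{k+j}=R^{-1}\big(\log(1+a_{l+j}^2\sigma^2)-a_j^2\log(1+\sigma^2)\big)\quad(1\le j\le l).
\end{gather*}
A \emph{leaf} is a curve, parametrized by $\sigma$, on which $a$ and $\zeta^0=(\zeta_j\exp(-\mathrm i\phi_j))_j$ are constant. A prime denotes differentiation along the leaves. These are the integral curves of
\[
b=\Delta\cdot\big(1,(\mathrm i\phi_j'\zeta_j)_j\big),\qquad \Delta=R(1+\sigma^2)\prod_{j=1}^l(1+a_{l+j}^2\sigma^2).
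\]
The vector $b$ never vanishes, and its entries are polynomials in $(u,a)$. With $\one=(1,\dots,1)$, put
\begin{align*}
H&=R^{2p}\Big(|\zeta-\one|^2+E(e,a_1^2,\dots,a_k^2)^2+\sum_{j>k}a_j^2\Big)+a_0^2-1-R^{6p}\sigma^2(1-\sigma)^2,\\
\Theta&=1+(1+a_k^2)^2(1+R^{2h}H^2)|b|^2 .
\end{align*}
Let $J\ge4h$ be the total degree of $\Theta$ in $(e,u,a)$, and take $K=4J$ and $L=10K$. Finally, set
\[
U=R^{L+p+3}+\sigma^{4K}+|\zeta|^{4K},\qquad \Lambda=R^{2(L+p-h-3K)}S^{3K},\qquad\hat b=b/|b|,
\]
and define $P_e$ as in Definition~\ref{def:ad}. From now on, constants may depend on $e$.

The purpose of these choices is the following. The diffusion associated with $\F$ is fast along the leaves. It can move towards the origin at a rate comparable to
\[
\kappa=R^{2h+5}/\Theta,
\]
which is very large near the zeros of $H$. A leaf can avoid these zeros only if $a$ is close to a point determined by some $\m\in\Sol_e$, and the smallest rate on such leaves is comparable to $\ell(\m)$.

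\begin{lemma}\label{lem:isad}
$P$ belongs to $\Z[e,x,t]$, each $P_e$ is adiabatic, and $P_e\ge\max(0,|x|^2+|t|^2-1)$.
\end{lemma}

\begin{proof}
We have $\langle Ax,x\rangle=\Lambda(|x|^2+(\Theta-1)|x-\pi x|^2)$ and $|b|^2|x-\pi x|^2=|b|^2(|x|^2-x_0^2)-\langle b,x\rangle^2$. This proves the first assertion. The last follows from $\Lambda\ge1$ and $U\ge\max(1,R+|u|^2-2)$. Moreover $\Lambda\ge S\ge|t|^2$.

A function $F(u,a)$ satisfies $|\nabla F|\lesssim R^LS^{1/2}|\nabla_{u,a}F|$. The entries of $b$ and of $A/\Lambda$ are polynomials of degree at most $J$ in $(u,a)$, and $\Theta\lesssim S^{J/2}$. The left-hand side of \eqref{adiabatic} is therefore $\lesssim R^LS^{2K+J/2}$. On the other hand, $\Lambda^{3/4}\ge R^{3(7K-h)/2}S^{9K/4}\ge R^LS^{9K/4}$.
\end{proof}

We call \emph{core} the region $|u|\le2R$. There $|v|\le2$, so $R\to\infty$ as $t\to\infty$. The definitions give, in the core,
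\begin{equation}\label{core}
|b|\lesssim R^3\Delta,\qquad (1+a_k^2)^2|b|^2\lesssim R^{6l+14},\qquad|H|\lesssim R^{6p+4},\qquad\kappa\gtrsim R^{-c}.
\end{equation}
Since $\Lambda\asymp R^{2(L+p-h)}$ there, we also have
\begin{equation}\label{Gamma}
\Gamma(g)\asymp R^{2h-2p}\frac{\Delta^2}{|b|^2}|g'|^2+\kappa R^{-2L-2p-5}|\nabla g|^2 .
\end{equation}

\begin{lemma}\label{lem:hardy}
For test functions $g$ supported in $\{|t|\ge T\}$, as $T\to\infty$,
\[
\int_{|u|\ge R}g^2\,d\nu\le o(1)\big(\F(g)+\|g\|_\nu^2\big),\qquad
\int_{|u|\le 3R/2}\kappa g^2\,d\nu\lesssim\F(g)+o(1)\|g\|_\nu^2 .
\]
\end{lemma}

\begin{proof}
In the coordinates $(u,a)$ we have $d\nu=e^{-W}du\,da$, with $W=U+\log(R^{Ld}\Lambda^{n_1/2}\Theta^\beta)$. We apply the analogue of \eqref{ibp} for $\nu$ to two vector fields.

For $Y=S^{-7K/4}u\cdot\nabla_u$,
\[
YW-\divv Y=S^{-7K/4}\big(4K(\sigma^{4K}+|\zeta|^{4K})+O(S^{J/2})\big).
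\]
This is bounded from below, and it is $\gtrsim S^{K/4}$ where $|u|\ge R$ and $S$ is large. Moreover $|Yg|^2\le S^{1-7K/2}R^{-2L}\Lambda\Theta\,\Gamma(g)\lesssim\Gamma(g)$. The first estimate follows.

Next let $\chi_1$ be a smooth function of $u/R$ with values in $[0,1]$, supported in the core and equal to $1$ for $|u|\le3R/2$. Take $Y=\chi_1\kappa R^{-L-p-3}a\cdot\nabla_a$, where the derivative is at fixed $u$. For large $R$ we have $YU\ge\chi_1\kappa$, while the other terms of $YW-\divv Y$ are $O(R^{2h+5+J-L})=o(1)$. Since $|v|\le 2$, the field $a\cdot\nabla_a$ has length $\lesssim R^{1/2}$ in the coordinates $t$. Hence $|Yg|^2\lesssim\chi_1\kappa\,\Gamma(g)$ by \eqref{Gamma}. The Cauchy--Schwarz inequality gives the second estimate.
\end{proof}

We abbreviate $|\sigma(1-\sigma)|$ to $\delta$. Note that $\mathrm{dist}(\sigma,\{0,1\})\le2\delta$.

\begin{lemma}\label{lem:leaf}
Consider a leaf with $R$ large and $|\zeta^0|\le R$, on which $H\neq0$ for $0\le\sigma\le1$. Then there is $\m\in\Sol_e$ such that $a_j^2=m_j+o(1)$ for $1\le j\le k$, and $|\m|\asymp R$. On this leaf,
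\begin{equation}\label{kappa}
\kappa\asymp\ell(\m)\,\frac{(R/\Delta)^2}{R^{-2h}+H^2},\qquad -1-R^{6p}\delta^2\le H\le1-\tfrac12R^{6p}\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
At $\sigma=1/2$ we have $H=O(R^{4p})-R^{6p}/16<0$. Hence $H<0$ at $\sigma=0$ and at $\sigma=1$. It follows that $a_0^2<1$ and that $|\zeta(0)-\one|$, $|\zeta(1)-\one|$, $|E|$ and $|a_j|$, $j>k$, are all less than $R^{-p}$. In particular $\phi_j(1)\in2\pi\Z+O(R^{-p})$ for every $j$.

As $6\le\varpi<7$, we get $\varpi=2\pi+O(R^{-p})$. Then $a_j^2=m_j+O(R^{1-p})$ with $m_j\in\N$, for $1\le j\le k$. The integer $E(e,\m)$ is $O(R^{\deg E-p})$, so it vanishes. For $1\le j\le l$ we have $|\phi_{k+j}(1)|\le1$, whence $\phi_{k+j}(1)=O(R^{-p})$ and
\[
\log(1+m_{l+j})-m_j\log2=O(R^{1-p}).
\]
The integers $2^{m_j}$ and $1+m_{l+j}$ thus differ by $O(R^{2-p})$, so they are equal. Therefore $\m\in\Sol_e$, $|\m|\asymp R$, and $\ell(\m)\asymp R/(1+a_k^2)^2$.

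On the leaf, $|\zeta_j|\asymp1$ and $\max_j|\phi_j'|\asymp R$. Hence $|b|\asymp R\Delta$, which gives the estimate of $\kappa$. The lower bound for $H$ is immediate. For the upper bound, let $\sigma_0\in\{0,1\}$ be closest to $\sigma$. Then $|\zeta(\sigma)-\one|^2\le2|\zeta(\sigma_0)-\one|^2+O(R^2\delta^2)$, and we use $H(\sigma_0)<0$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\lambda>0$, and suppose that $\ell(\m)\ge\lambda$ for all but finitely many $\m\in\Sol_e$. Then $\F(g)\gtrsim\lambda\|g\|_\nu^2$ for all test functions $g$ supported outside a compact set. The implied constant does not depend on $\lambda$.
\end{proposition}

\begin{proof}
Fix a leaf with $|\zeta^0|\le R$, where $R$ is large in terms of $\lambda$. Unless otherwise stated, we integrate over $|\sigma|\le R$. The change of variables $(\sigma,\zeta)\mapsto(\sigma,\zeta^0)$ preserves Lebesgue measure, and $|\zeta|$ is constant on the leaf. So the density of $\nu$ on the leaf is comparable to a constant multiple of
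\[
\omega=\exp(-\sigma^{4K})(\kappa/\lambda)^\beta .
\]
Put $\tilde\omega=\exp(-\sigma^{4K})\min(1,\kappa/\lambda)^\beta$. We claim that
\begin{equation}\label{claim}
\lambda\int\tilde\omega\,d\sigma\lesssim\int_0^1\kappa\omega\,d\sigma .
\end{equation}

Suppose first that $H$ vanishes somewhere in $[0,1]$. Since $|H'|\lesssim R^{6p}$ on $[0,1]$, we have $|H|\le R^{-h}$ on a subinterval of length $\gtrsim R^{-h-6p}$. There $\kappa\gtrsim R^{2h-6l-9}$, by \eqref{core}. The right-hand side of \eqref{claim} is then $\gtrsim R^{h-6p-6l-9}\ge R$, while the left-hand side is $\lesssim\lambda$.

Otherwise Lemma~\ref{lem:leaf} applies, and $\ell=\ell(\m)\ge\lambda$ because $|\m|$ is large. By \eqref{kappa}, $\kappa\gtrsim\ell$ on $[0,R^{-3p}]$, where $\Delta\asymp R$. Also by \eqref{kappa}, $\kappa\lesssim\ell\,(R^{3p}\delta)^{-4}$ wherever $R^{3p}\delta\ge2$. Since $4\beta>1$,
\[
\int\tilde\omega\,d\sigma\lesssim R^{-3p}(\ell/\lambda)^\beta,\qquad\int_0^1\kappa\omega\,d\sigma\gtrsim \ell R^{-3p}(\ell/\lambda)^\beta .
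\]
This proves \eqref{claim}.

If $\sigma_0\in[0,1]$ and $\sigma_1$ lies between $\sigma_0$ and $\sigma$, then $\tilde\omega(\sigma)\lesssim(\lambda R^c)^\beta\omega(\sigma_1)$ by \eqref{core}. The fundamental theorem of calculus therefore gives
\[
\int g^2\tilde\omega\,d\sigma\lesssim g(\sigma_0)^2\int\tilde\omega\,d\sigma+\lambda^\beta R^{2+\beta c}\int|g'|^2\omega\,d\sigma .
\]
By \eqref{core} and \eqref{Gamma}, $|g'|^2\lesssim R^{6+2p-2h}\Gamma(g)$, and $8+2p+\beta c<2h$. Average over $\sigma_0\in[0,1]$ with weight $\kappa\omega$, and use \eqref{claim} and the inequality $\omega\le\tilde\omega+\kappa\omega/\lambda$. We obtain
\[
\int g^2\omega\,d\sigma\lesssim\frac1\lambda\int\kappa g^2\omega\,d\sigma+o(1)\int\Gamma(g)\,\omega\,d\sigma .
\]
The arcs under consideration cover $\{|u|\le R\}$ and lie in $\{|u|\le3R/2\}$. Integrating over the leaves and applying Lemma~\ref{lem:hardy}, we find that $\|g\|_\nu^2\lesssim\lambda^{-1}\F(g)+o(1)(\F(g)+\|g\|_\nu^2)$. The assertion follows.
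\end{proof}

For $\m\in\Sol_e$ put $a_\m=(\sqrt{2\pi-6},\sqrt{m_1},\dots,\sqrt{m_k},0,\dots,0)$ and $t_\m=(0,a_\m)\in\g_2$.

\begin{proposition}\label{prop:upper}
For all but finitely many $\m\in\Sol_e$ there are nonzero $f_\m\in C_c^\infty(B((0,t_\m),1))$, with pairwise disjoint supports, such that $\E_{P_e}(f_\m)\lesssim\ell(\m)\|f_\m\|^2$.
\end{proposition}

\begin{proof}
Let $R_\m=1+|a_\m|^2$ be large, and define
\[
g=\chi(\sigma/R_\m)\,\chi\big(R_\m^{p+1}(\zeta^0-\one)\big)\,\chi\big(R_\m^{L+p+5/2}(a-a_\m)\big).
\]
These functions are supported in the core, and their supports are disjoint for distinct $\m$. At $a=a_\m$ all the phases $\phi_j(1)$ belong to $2\pi\Z$. On the leaves that meet the support of $g$, therefore, both $\zeta(0)$ and $\zeta(1)$ equal $\one+O(R^{-p-1})$, and
\[
H=2\pi-7-R^{6p}\delta^2+O(R^{-2}+R^{2p+2}\delta^2).
\]
Thus $-H\asymp1+R^{6p}\delta^2$. By \eqref{kappa}, on the support of $g$ the function $\kappa$ is $\lesssim\ell(\m)$ and is comparable to a function of $\sigma$ alone.

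The function $U-\sigma^{4K}$ has bounded oscillation on this support. Hence the density of $\nu$ is comparable to a constant multiple of $\exp(-\sigma^{4K})\kappa^\beta$. As $R^{-c}\lesssim\kappa\le R^{2h+5}$, the part of the support where $|\sigma|\ge R_\m/2$ has relative measure $O(\exp(-R_\m))$, and $\nu(\mathrm{supp}\,g)\asymp\|g\|_\nu^2$.

Now $g'=0$ for $|\sigma|\le R_\m/2$. Moreover $|\nabla_ug|\lesssim R^{p+2}$, and so $|\nabla g|\lesssim R^{L+p+5/2}$. Since $\ell(\m)\gtrsim R^{-1}\ge\Lambda^{-1}$, formula \eqref{Gamma} gives
\[
\F(g)+\|\Lambda^{-1/2}g\|_\nu^2\lesssim\ell(\m)\|g\|_\nu^2 .
\]
Let $f_\m$ be given by Theorem~\ref{thm:red}(ii). That formula preserves disjointness of supports, and on the support of $f_\m$ both $|x|$ and $|t-t_\m|$ are $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:isad}, $P_e$ has the required form and is adiabatic. If $0<\lambda<\liminf\varphi_e$, then Lemma~\ref{lem:code}, Proposition~\ref{prop:lower}, Theorem~\ref{thm:red}(i) and \eqref{persson} give $\Sigma(P_e)\gtrsim\lambda$. Lemma~\ref{lem:code}, Proposition~\ref{prop:upper} and the min-max principle give \eqref{main2}, which implies the upper bound in \eqref{main1}.
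\end{proof}

\begin{remark}\label{rem:theta}
Replacing $P_e$ by $\theta P_e$, $\theta>0$, multiplies $U$ and $\Lambda$ by $\theta$. All the estimates above remain valid, with constants and compact sets that are uniform for $\theta$ in compact subsets of $(0,\infty)$. Thus Proposition~\ref{prop:upper} holds for $\theta P_e$. Moreover, if $\liminf\varphi_e=\infty$, the infimum in \eqref{persson} for $V=\theta P_e$ tends to $\infty$ as the compact set grows, locally uniformly in $\theta$.
\end{remark}

For the arithmetical hierarchy we refer to \cite{Soare}. The halting problem is $\Sigma_1$-complete, so the problems in (i) below are strictly harder.

\begin{corollary}\label{cor:poly}
Let $G$ be as in Theorem~\ref{thm:poly}, with rational structure constants. Consider the polynomials $P\ge|x|^2+|t|^2-1$ with integer coefficients.
\begin{itemize}
\item[(i)] The set of $P$ for which $\Ls_P$ has a spectral gap is $\Sigma_2$-complete. The set of $P$ for which $\Ls_P$ has purely discrete spectrum is $\Pi_3$-complete.
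\item[(ii)] For some $P$ the spectrum is purely discrete and $\mathcal N_P$ eventually exceeds every computable function.
\item[(iii)] If ZFC is consistent, there is $P$ such that $\Ls_P$ has purely discrete spectrum, but ZFC does not even prove that it has a spectral gap.
\end{itemize}
\end{corollary}

\begin{proof}
The vectors of Lemma~\ref{lem:rank}, and hence our coordinates, can be taken rational.

(i) The inequality $P\ge|x|^2+|t|^2-1$ is decidable by Tarski's theorem. The $j$-th min-max value $\lambda_j(P)$ can be evaluated on a computable dense family of test functions. It is thus the infimum of a computable sequence of reals, and the relation $\lambda_j(P)\ge q$, with $q$ rational, is $\Pi_1$. A gap means $\exists i\ \lambda_2\ge1/i$, and discreteness means $\forall i\,\exists j\ \lambda_j\ge i$. So the two sets are $\Sigma_2$ and $\Pi_3$, respectively.

Conversely, finiteness of a recursively enumerable set $\mathcal R$ is a $\Sigma_2$-complete property \cite{Soare}. It is equivalent to $\liminf\varphi>0$, where $\varphi(i)=1/(i+1)$ for $i\in\mathcal R$. It also follows that every $\Pi_3$ statement can be put effectively in the form ``$\mathcal R_j$ is finite for all $j$'', with the $\mathcal R_j$ uniformly enumerable. Coding pairs by integers, this is equivalent to $\liminf\varphi=\infty$, where $\varphi(j,i)=j+1$ for $i\in\mathcal R_j$.

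(ii) Define $\varphi(\mathsf M,i)$ to be the number of states of the two-symbol Turing machine $\mathsf M$, provided that $\mathsf M$ halts on the blank tape after at least $i$ steps. If $\varphi=\varphi_e$, then $\mathcal M_e$ is finite and bounds Rad\'o's maximal shift function from above. The latter eventually exceeds every computable function \cite{Rado}. Now use \eqref{main1} and \eqref{main2}.

(iii) Let $\varphi_e(i)=1/(i+1)$ if ZFC proves a contradiction in at most $i$ symbols, and leave it undefined otherwise. By Theorem~\ref{thm:poly}, both the gap and discreteness are equivalent in ZFC to the consistency of ZFC. G\"odel's second theorem completes the proof.
\end{proof}

\begin{remark}
Let $\Ls$ be the unweighted sub-Laplacian. Then $\Ls_P$ is unitarily equivalent to $\Ls+\frac14|\naH P|^2+\frac12\Ls P$ (cf.~\cite[Section 3]{BC1}). So the criterion of \cite{BC2} has no effective extension to polynomial potentials that are unbounded from below, even when the Schr\"odinger operator is nonnegative.
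\end{remark}

\section{Homogeneous norms on a group of step three}\label{sec:norm}

From the previous section we retain only $G$, $P_e$, $\Sol_e$, $\ell$, $t_\m$ and $f_\m$; the other letters take new meanings. Let $\mathbb E$ be the Engel group. We realize it as $\R^4$, with coordinates $(p,q,v,z)$ of degrees $1,1,2,3$ and with left-invariant fields
\[
X=\partial_q,\qquad Y=\partial_p+q\partial_v+q^2\partial_z,\qquad W=[X,Y]=\partial_v+2q\partial_z,\qquad[X,W]=2\partial_z .
\]
Put $\widetilde G=G\times\R^2\times\mathbb E$, with coordinates $y=(x,t)$ on $G$ and $(r,s)$ on $\R^2$. Its third layer is $\R\partial_z$.

\begin{theorem}\label{thm:norm}
There are integers $\alpha,D$ and a polynomial $\Phi$ with integer coefficients, in $e$ and in the coordinates of $\widetilde G$, such that $N_e=\Phi(e,\cdot)^{1/D}$ is a homogeneous norm for every $e\in\N$, and the following hold.
\begin{itemize}
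\item[(i)] The sub-Laplacian with weight $\exp(-N_e^\alpha)$ has purely discrete spectrum if and only if $\liminf\varphi_e=\infty$.
\item[(ii)] For some $C_e>0$, $\mathcal N_{N_e^\alpha}(C_e\lambda)\ge\mathcal M_e(\lambda)-C_e$ for all $\lambda\ge1$.
\end{itemize}
\end{theorem}

Let $d_0$ be the largest homogeneous degree in $y$ of the monomials of $P$, and put $\alpha=2d_0+6$ and $D=24\alpha$. A tilde over $y,s,p,q,v$ indicates that the dilation $\delta_{r^2/z}$ has been applied. For instance, $\tilde q=r^2q/z$ and $\tilde v=r^4v/z^2$. These quantities are homogeneous of degree $0$. With $|y|^2=|x|^2+|t|^2$ and $\varepsilon^2=\tilde s^2+\tilde v^2+|\tilde y|^2$, define
\begin{align*}
\psi&=\tilde p^2+\tilde s^2\tilde v^2|\tilde y|^2\tilde q^2+\tilde s^2\varepsilon^{3\alpha-4}+\tilde v^{3\alpha}P_e(\delta_{\tilde v^{-3}}\tilde y),\\
\Phi&=z^{D/3}(1+\psi)+z^{D/3-4}(r^6-z^2)^2+(r^6-z^2)^{D/6}\\
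&\qquad+p^D+q^D+s^D+v^{D/2}+(|x|^4+|t|^2)^{D/4}.
\end{align*}
The function $\psi$ is a nonnegative polynomial in the variables with a tilde. In the original variables it involves $1/z$ to a power at most $6\alpha$. Hence $\Phi$ is a homogeneous polynomial of degree $D$, positive outside the identity, and $\partial_z\Phi$ is divisible by $z$. We write $N=N_e$, $V=N^\alpha$ and $\E_1(f)=\E_V(f)+\|f\|^2$.

The role of the second and third terms of $\psi$ is to confine functions of bounded energy to a region where $V$, as a function of $y$, is essentially $P_e$. We first prove an estimate that holds for every smooth norm.

\begin{lemma}\label{lem:layers}
Let $N$ be a homogeneous norm on a stratified group, smooth outside the identity, and let $V=N^\alpha$ with $\alpha\ge2$. If $T\in\g_1\cup\g_2$, then
\[
\int N^{2-\alpha}|TV|^2f^2\,d\mu\lesssim\E_1(f)\qquad\text{for all }f\in C_c^\infty(\{N>1\}).
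\]
\end{lemma}

\begin{proof}
Formula \eqref{ibp} for the field $\naH V$ gives
\begin{equation}\label{ubound}
\int|\naH V|^2F^2\,d\mu\lesssim\E_V(F)+\int N^{\alpha-2}F^2\,d\mu .
\end{equation}
The choice $F=N^{1-\alpha/2}f$ settles the case $T\in\g_1$.

For the second layer we may assume that $T=[X_1,X_2]$, with $X_1,X_2\in\g_1$. The function $\gamma=N^{2-\alpha}TV$ is homogeneous of degree $0$, so it and its left-invariant derivatives are bounded on $\{N>1\}$. The field $\Xi=(X_1V)X_2-(X_2V)X_1$ satisfies $\Xi V=0$ and $\divv\Xi=-TV$. By \eqref{ibp} for $\gamma\,\Xi$, the integral to be estimated is
\[
I=\int\gamma\,(TV)f^2\,d\mu=2\int\gamma f\,\Xi f\,d\mu+\int(\Xi\gamma)f^2\,d\mu .
\]
The last term equals $\int\big(X_1(f^2X_2\gamma)-X_2(f^2X_1\gamma)\big)d\mu$, which is $O(\E_1(f))$. By \eqref{ubound} with $F=\gamma f$, the other term is $\lesssim\E_1(f)^{1/2}(\E_1(f)+I)^{1/2}$. Hence $I\lesssim\E_1(f)$.
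\end{proof}

\begin{remark}
The differential of $V$ does not vanish on $\{N=1\}$. In step at most two, the lemma therefore bounds $\int N^{\alpha-2}f^2d\mu$, and the spectrum is discrete whenever $\alpha>2$. This is why a third layer is needed.
\end{remark}

\begin{proposition}\label{prop:hlower}
If $\liminf\varphi_e=\infty$, then $\Sigma(V)=\infty$.
\end{proposition}

\begin{proof}
We consider test functions $f$ supported where $N$ is large. The symbol $o(1)$ refers to the support receding to infinity, with the parameters $M$ and $\lambda$ below fixed.

Since $V$ increases with $|q|$ and with $|s|$, formula \eqref{ibp} for the fields $\frac q{1+|q|}\partial_q$ and $\frac s{1+|s|}\partial_s$ shows that $\int Ff^2d\mu\lesssim\E_1(f)$ when $F$ is one of
\[
\min(1,|q|)\,|\partial_qV|,\qquad\min(1,|s|)\,|\partial_sV| .
\]
By Lemma~\ref{lem:layers}, the same holds for $F=N^{2-\alpha}|TV|^2$, where $T$ runs over bases of the first two layers. Let $\Omega$ be the set where all these functions are at most $M$. Then
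\begin{equation}\label{part1}
\int_{\widetilde G\setminus\Omega}f^2\,d\mu\lesssim M^{-1}\E_1(f).
\end{equation}

On $\Omega$, the derivatives of $V$ along the first and second layers are $o(N^{\alpha-1})$ and $o(N^{\alpha-2})$, respectively. Since $dV\ne0$ on $\{N=1\}$, homogeneity gives $|\partial_zV|\gtrsim N^{\alpha-3}$ on $\Omega$, for large $N$. But $|\partial_zV|\lesssim|z|N^{\alpha-6}$. Hence $Z\coloneqq|z|^{1/3}\asymp N$ there, and the variables with a tilde are bounded. Put $\gamma=(r/Z)^2|\tilde s\tilde v||\tilde y|$. Wherever $Z\asymp N$,
\begin{equation}\label{dq}
|\partial_qV|\asymp Z^{\alpha-2}\gamma^2|q|+Z^{\alpha-D}|q|^{D-1}.
\end{equation}
In particular $q=o(Z)$ on $\Omega$. Given $\lambda\ge1$, we split $\Omega$ into $\Omega'=\Omega\cap\{Z\gamma\le1/\lambda\}$ and $\Omega''=\Omega\setminus\Omega'$.

\smallskip
\textbf{The set $\Omega'$.} Both $Z$ and $\gamma$ are constant on each line parallel to the $q$-axis. Divide such a line into intervals of length $\rho=\lambda Z^{2-\alpha/2}=o(1)$, and let $I$ be an interval that meets $\Omega'$, say at $q_0$. By \eqref{dq}, on $I$ we have $\rho|\partial_qV|\lesssim M$ if $|q_0|\ge\rho$, and $\rho|\partial_qV|\lesssim1$ otherwise. So the oscillation of $V$ on $I$ is bounded in terms of $M$ alone.

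Next, $\partial_qWV=2\partial_zV+W\partial_qV$. Since $\partial_q\Phi$ is divisible by $q$ and $Wq=0$, we have $W\partial_qV=O(|q|N^{\alpha-4})$. Thus $|\partial_qWV|\gtrsim Z^{\alpha-3}$ on $I$. It follows that $N^{2-\alpha}|WV|^2\gtrsim Z^{\alpha-4}\rho^2=\lambda^2$ on at least half of $I$. The one-dimensional Poincar\'e inequality gives
\[
\int_If^2e^{-V}dq\le C_M\int_I\big(\rho^2|Xf|^2+\lambda^{-2}N^{2-\alpha}|WV|^2f^2\big)e^{-V}dq .
\]
Summing over $I$, integrating over the lines and using Lemma~\ref{lem:layers}, we obtain
\begin{equation}\label{part2}
\int_{\Omega'}f^2\,d\mu\le\big(C_M\lambda^{-2}+o(1)\big)\E_1(f).
\end{equation}

\smallskip
\textbf{The set $\Omega''$.} Here constants may depend on $M$ and $\lambda$. On $\Omega''$ we have $|s|\gtrsim Z\gamma\gtrsim1$, and therefore
\[
1\gtrsim|\partial_sV|\gtrsim Z^{\alpha-1}(r/Z)^2|\tilde s|\,\varepsilon^{3\alpha-4}\ge Z^{\alpha-1}\gamma\,\varepsilon^{3\alpha-6}\gtrsim(Z\varepsilon^3)^{\alpha-2}.
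\]
Hence $\varepsilon\lesssim Z^{-1/3}$. Together with $Z\gamma\gtrsim1$, this forces
\[
|r|\asymp Z,\qquad|\tilde s|\asymp|\tilde v|\asymp|\tilde y|\asymp Z^{-1/3}.
\]
In particular $y\to\infty$ in $G$ as $N\to\infty$. The number $\varrho=z\tilde v^3/r^2$ satisfies $|\varrho|\asymp1$, and the last term of $\psi$ equals $\tilde v^{3\alpha}P_e(\delta_{1/\varrho}y)=O(Z^{d_0-\alpha})$. By \eqref{dq} and the definition of $\Omega$, we have $|q|\le1$, and the second term of $\psi$ is $O(Z^{-\alpha})$.

Starting from a point of $\Omega''$, freeze all the coordinates except $y$, and let $y$ move by a distance at most $3$. Then $\tilde y$ changes by $O(1/Z)$. So the second term of $\psi$ remains $O(Z^{-\alpha})$, and the third changes by $O(Z^{-\alpha})$. The last term of $\Phi$ is $O(Z^{5D/6})$. Since $\alpha\ge2d_0$, Taylor's formula for $\Phi^{\alpha/D}$ gives
\begin{equation}\label{localV}
V=\text{const}+\theta P_e(\delta_{1/\varrho}y)+O(1),
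\end{equation}
where $\theta=\frac\alpha DN^{\alpha-D}Z^D\tilde v^{3\alpha}\asymp1$ is evaluated at the starting point.

Cover $G$ by unit balls $B$ whose doubles $2B$ have bounded overlap. Fix the coordinates other than $y$, and suppose that $B$ meets the corresponding section of $\Omega''$. Multiply $f$ by a cutoff equal to $1$ on $B$ and supported in $2B$, and rescale by $\delta_\varrho$. Then \eqref{localV} and Remark~\ref{rem:theta} give
\[
\int_Bf^2e^{-V}dy\le o(1)\int_{2B}(|\naH f|^2+f^2)e^{-V}dy .
\]
Hence $\int_{\Omega''}f^2d\mu\le o(1)\E_1(f)$.

\smallskip
Together with \eqref{part1} and \eqref{part2}, this shows that $\|f\|^2\le(C/M+C_M\lambda^{-2}+o(1))\E_1(f)$. Choose first $M$ and then $\lambda$ large, and apply \eqref{persson}.
\end{proof}

\begin{proposition}\label{prop:hupper}
Let $t_0\in\g_2$ be large and $0\neq f\in C_c^\infty(B((0,t_0),1))$. There is a nonzero test function $F$ on $\widetilde G$, supported where $y\in\mathrm{supp}\,f$, such that
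\[
\frac{\E_V(F)}{\|F\|^2}\lesssim1+\frac{\E_{P_e/24}(f)}{\int f^2\exp(-P_e/24)\,dy}.
\]
\end{proposition}

\begin{proof}
Now let $Z$ denote the constant $|t_0|^{3/5}$, and put $\eta=Z^{1-\alpha/2}=Z^{-d_0-2}$. On $\R^2\times\mathbb E$ we use the coordinates
\begin{gather*}
r'=\frac{r-Z}\eta,\qquad p'=\frac p\eta,\qquad q'=\frac q{Z\eta},\\
s'=s-Z^{2/3},\qquad v'=\frac{v-pq-Z^{5/3}}\eta,\qquad z'=\frac{z-pq^2-Z^3}{Z\eta^2},
\end{gather*}
whose Jacobian is constant. Define
\[
F=f(y)\,\chi(s',v',z')\,\chi\big(Z^{-1/4}(r',p',q')\big).
\]
On the support of $F$ we have $z=Z^3(1+O(Z^{-\alpha}))$. Both $Zr^2/z$ and $Z\tilde v^3$ equal $1+O(\eta)$, while $Z^{1/3}\tilde s$ and $Z^{1/3}|\tilde y|$ equal $1+O(Z^{-2/3})$. Substituting in the definition of $\Phi$, we find
\[
Z^{\alpha-D}\Phi=Z^\alpha+3^{3\alpha/2-2}Z^{2/3}+P_e(y)+p'^2+q'^2+36r'^2+O(1).
\]
All the terms after the first are $O(Z^{\alpha/2})$, and $\alpha/D=1/24$. Therefore
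\[
V=\text{const}+\tfrac1{24}\big(P_e(y)+p'^2+q'^2+36r'^2\big)+O(1).
\]
Now $Yv'=Yz'=0$, $Xv'=-p'$ and $Xz'=-2p'q'$. The horizontal gradient of the first cutoff is thus $O(1+|p'|+|p'q'|)$. That of the second is $O(1/\eta)$, and is supported where $|(r',p',q')|\ge Z^{1/4}/2$. A Gaussian integration in $(r',p',q')$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By Remark~\ref{rem:theta}, Proposition~\ref{prop:upper} applies to $P_e/24$. Apply Proposition~\ref{prop:hupper} to the resulting functions $f_\m$. For all but finitely many $\m\in\Sol_e$ we obtain test functions on $\widetilde G$ with disjoint supports and with Rayleigh quotients $\lesssim1+\ell(\m)$. Lemma~\ref{lem:code} and the min-max principle give (ii). In particular, the spectrum is not discrete when $\liminf\varphi_e<\infty$. The converse is Proposition~\ref{prop:hlower}.
\end{proof}

\begin{corollary}
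The set of $e$ for which the sub-Laplacian with weight $\exp(-N_e^\alpha)$ on $\widetilde G$ has purely discrete spectrum is $\Pi_3$-complete, hence undecidable. For some $e$ the spectrum is purely discrete and the counting function eventually exceeds every computable function.
\end{corollary}

\begin{proof}
The condition $\liminf\varphi_e=\infty$ is $\Pi_3$. Apply Theorem~\ref{thm:norm} to the functions $\varphi$ used in the proof of Corollary~\ref{cor:poly}.
\end{proof}

\end{document}
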